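\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\Act}{\overline{\mathrm{Act}}\text{-}S}
\newcommand{\Actz}{\mathrm{Act}_0\text{-}S}
\newcommand{\FMono}{\mathcal{F}\text{-}\mathrm{Mono}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\cell}{cell}

\begin{document}

\title{Flat Rees quotients and flat covers of monoid acts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of Cox's theorem that the monomorphisms of $S$-acts with flat Rees quotient are cofibrantly generated exactly when they are closed under composition and the monoid $S$ is right-reversible. The version for centered acts is included. The only tool is a splitting of tensor products along a small subact, obtained by adjoining solutions of finite systems of equations. The same splitting proves the Flat Cover Conjecture for acts over every monoid, which removes both hypotheses from Cox's result on covers.
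\end{abstract}

\maketitle

\section{Introduction}

Bican, El Bashir and Enochs~\cite{BEE} settled the \emph{Flat Cover Conjecture} (FCC) by showing that all modules have flat covers. Rosick\'y~\cite{Ros} recast the proof in terms of cofibrant generation of the monomorphisms with flat cokernel. Bailey and Renshaw \cite{BRcovers,BRwfs} took up the corresponding problems for acts over a monoid $S$. They obtained flat covers when the indecomposable flat acts are bounded in size, and they asked whether
\[
\FMono:=\{\text{monomorphisms } A\to B \text{ of $S$-acts such that } B/A \text{ is flat}\}
\]
is cofibrantly generated; here $B/A$ is the Rees quotient.

Cox gave the following answer. We write $\Act$ for the category of right $S$-acts, the empty act included, and $\Actz$ for its full subcategory of \emph{centered} acts, those with exactly one fixed point.

\begin{theorem}[{Cox~\cite[Theorem 1.3]{Cox}}]\label{thm_main}
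For every monoid $S$, these two statements are equivalent.
\begin{enumerate}
\item\label{item_comp} $S$ is right-reversible and $\FMono$ is closed under composition in $\Act$.
\item\label{item_cof} $\FMono$ is cofibrantly generated in $\Act$.
\end{enumerate}
When $S$ has a left zero, $\FMono$ is cofibrantly generated in $\Actz$ if and only if it is closed under composition there.
\end{theorem}

Our main purpose is to give a simpler proof. In \cite{Cox}, both implications rest on a general characterization of cellular generation by $\Sigma_n$-elementary submodels of the universe of sets, whose proof runs an induction on cardinality along chains of such submodels. The characterization is then applied with the help of Renshaw's theory of stable monomorphisms \cite{Ren86,Ren02} and a closure theorem from \cite{BRwfs}. Cox, Kamsma and Rosick\'y~\cite{CKR} have since extended it to locally presentable categories; we know of no other proof of Theorem~\ref{thm_main}. The proof below needs none of these results. It uses only the construction of the tensor product and the fact that tensoring preserves colimits.

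Cox deduces the FCC for the monoids that satisfy \eqref{item_comp} \cite[Corollary 1.4]{Cox}. He conjectures it for all right-reversible monoids \cite[Conjecture 7.1]{Cox} and records the general case as open. With one more lemma, our argument gives the general case.

\begin{theorem}\label{thm_FCC}
Over any monoid $S$, every nonempty act has a flat cover. If $S$ has a left zero, then every centered act also has a flat cover in $\Actz$.
\end{theorem}

Both theorems come from Theorem~\ref{thm_split}. Given a subact $A\subseteq B$ and a left act $N$, let $T_N(B,A)$ be the set of elements of $B\otimes N$ that do not come from $A\otimes N$. We place any given point of $B$ in a small subact $C$ and form the diagram
\[
\begin{tikzcd}
A \arrow[r,hook] & A\cup C \arrow[r,hook] & B\\
A\cap C \arrow[r,hook]\arrow[u,hook] & C \arrow[u,hook] &
\end{tikzcd}
\]
whose square is a pushout. If $C$ contains solutions to enough equations, then
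\[
T_N(B,A)=T_N(C,A\cap C)\ \sqcup\ T_N(B,A\cup C),
\]
and each summand inherits the flatness of the left side. So we can attach $C$ to $A$ and start again from $A\cup C$.

Several ingredients are borrowed. Exhausting an object by small pure pieces is the method of \cite{BEE}, and we pass from cells to covers as in \cite{Ros}. The diagram above is the one Cox uses, with $C$ the trace of an elementary submodel, and it goes back to the effective unions of Barr~\cite{Barr} and Borceux--Rosick\'y~\cite{BoRo}. Lemmas~\ref{lem_glue} and~\ref{lem_rees} are variants of Renshaw's results on Rees quotients (\cite[Theorem IV.1.5]{RenThesis}, \cite[Lemma 2.1]{Ren02}), which we prove directly. We do not reprove Cox's general characterization, or his results on other classes of monomorphisms.

\section{Monoid acts and tensor products}\label{sec_acts}

Fix a monoid $S$ and put $\kappa:=|S|+\aleph_0$. Acts are right $S$-acts unless we say otherwise, and may be empty; see \cite{KKM} for background. Monomorphisms are injective, and we treat them as inclusions. Colimits in $\Act$ are computed on underlying sets. The one-point act is $\Theta=\{\theta\}$. The \textbf{Rees quotient} $B/A$ collapses the subact $A$ to a point, with $B/\emptyset=B$. The monoid is \textbf{right-reversible} if $Ss\cap St\neq\emptyset$ for all $s,t\in S$.

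Suppose $z$ is a \textbf{left zero}, so that $zs=z$ for all $s$. Then $S$ is right-reversible, and the fixed points of an act $B$ are the elements of $Bz$. Hence every nonempty subact of a centered act contains the fixed point, and $\Actz$ is closed in $\Act$ under pushouts and directed colimits. This lets us treat the two categories together. From now on, $\K$ denotes either $\Act$ or, if $S$ has a left zero, $\Actz$.

For an act $B$ and a left act $N$, the set $B\otimes N$ is the quotient of $B\times N$ by the equivalence relation generated by $(bs,n)\sim(b,sn)$. Thus $b_0\otimes n_0=b_k\otimes n_k$ means that there is a \textbf{tossing} $(b_0,n_0),\dots,(b_k,n_k)$ in $B\times N$, that is, a sequence in which each step satisfies, for some $s_i\in S$,
\begin{equation}\label{eq_toss}
\big(b_i=b_{i+1}s_i \text{ and } s_in_i=n_{i+1}\big)\quad\text{or}\quad
\big(b_{i+1}=b_is_i \text{ and } s_in_{i+1}=n_i\big).
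\end{equation}

The act $B$ is \textbf{flat} if $B\otimes M\to B\otimes N$ is injective for every inclusion $M\subseteq N$ of left acts. For example, $S$ and $\emptyset$ are flat.\footnote{Counting $\emptyset$ as flat only serves to put the identity of $\emptyset$ into $\FMono$.} The functor $-\otimes N$ has the right adjoint $X\mapsto X^N$, so it preserves colimits. Flat acts are therefore closed under disjoint unions, directed colimits and retracts, because injections of sets are. The next lemma is classical.

\begin{lemma}\label{lem_theta}
$\Theta$ is flat if and only if $S$ is right-reversible.
\end{lemma}
\begin{proof}
The set $\Theta\otimes N$ is $N$ modulo the equivalence relation generated by $n\sim sn$. If $Ss\cap St=\emptyset$, then $s$ and $t$ are equivalent in $S$ but not in $Ss\cup St$, so $\Theta$ is not flat. If $S$ is right-reversible, the relation $Sn\cap Sn'\ne\emptyset$ is transitive: given $sn=tn'$ and $un'=vn''$, choose $p,q$ with $pt=qu$ to get $psn=qvn''$. It is therefore the equivalence relation in question, and it does not depend on the left act in which $n$ and $n'$ are taken.
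\end{proof}

For a set $J$ of morphisms of $\K$, let $\cell(J)$ be the class of transfinite compositions of pushouts of members of $J$. A class is \textbf{cofibrantly generated} if, for some set $J$, it is the least class that contains $J$ and is closed under pushouts, transfinite compositions and retracts.

\section{A splitting theorem}

\subsection{Relative flatness}

\begin{definition}
For an inclusion of acts $A\subseteq B$ and a left act $N$, put
\[
T_N(B,A):=(B\otimes N)\setminus\{a\otimes n : a\in A,\ n\in N\}.
\]
The inclusion is \textbf{relatively flat} if, for all left acts $M\subseteq N$, the map $B\otimes M\to B\otimes N$ sends $T_M(B,A)$ injectively into $T_N(B,A)$. It is \textbf{tensor-pure} if $A\otimes N\to B\otimes N$ is injective for all $N$; in that case we regard $A\otimes N$ as a subset of $B\otimes N$.
\end{definition}

\begin{lemma}\label{lem_glue}
Suppose $A'\subseteq B'$ is tensor-pure and is a pushout of $A\subseteq B$. Then the canonical maps give a decomposition
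\begin{equation}\label{eq_glue}
B'\otimes N=(A'\otimes N)\ \sqcup\ T_N(B,A).
\end{equation}
If in addition $A'$ is flat and $A\subseteq B$ is relatively flat, then $B'$ is flat.
\end{lemma}
\begin{proof}
The set $B'\otimes N$ is the pushout of $A'\otimes N\leftarrow A\otimes N\to B\otimes N$. In it, the elements of $T_N(B,A)$ are identified with nothing else, and all other elements of $B\otimes N$ are identified with elements of $A'\otimes N$. With tensor-purity this gives \eqref{eq_glue}. Under the additional hypotheses, for $M\subseteq N$ the map $B'\otimes M\to B'\otimes N$ respects the decomposition and is injective on both summands.
\end{proof}

\begin{lemma}\label{lem_rees}
If $B/A$ is flat, then $A\subseteq B$ is relatively flat. The converse holds if $S$ is right-reversible.
\end{lemma}
\begin{proof}
For $A=\emptyset$ both conditions say that $B$ is flat. Otherwise put $F:=B/A$. The inclusion $\Theta\subseteq F$ is the pushout of $A\subseteq B$ along $A\to\Theta$, and it is tensor-pure because $\Theta$ is a retract of $F$. So the second assertion follows from Lemmas~\ref{lem_theta} and~\ref{lem_glue}.

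Now let $F$ be flat and $M\subseteq N$, so that $F\otimes M\to F\otimes N$ is injective. By \eqref{eq_glue}, we need only show that an element $x\otimes m$ of $F\otimes M$ whose image lies in $\Theta\otimes N$ already lies in $\Theta\otimes M$. The retraction $F\otimes N\to\Theta\otimes N$ fixes that image. Hence $x\otimes m=\theta\otimes m$ holds in $F\otimes N$, and therefore in $F\otimes M$.
\end{proof}

\subsection{Small subacts}

\begin{lemma}\label{lem_small}
Let $A\subseteq B$ be acts. Every point of $B$ lies in a subact $C$ with $|C|\le\kappa$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{item_pure} The inclusions $C\subseteq B$ and $A\cap C\subseteq A$ are tensor-pure.
\item\label{item_move} For every left act $N$, if $b\otimes n\in B\otimes N$ lies in $C\otimes N$, then $b\otimes n=c\otimes n$ for some $c\in C$. If $b\in A$, we can take $c\in A\cap C$.
\end{enumerate}
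\end{lemma}
\begin{proof}
A \emph{system over} a set $X\subseteq B$ is a finite list of conditions on unknowns $x_0,x_1,\dots$, each of the form
\[
x_i=x_js\quad(s\in S),\qquad x_i=c\quad(c\in X),\qquad\text{or}\qquad x_i\in A.
\]
If $|X|\le\kappa$, there are at most $\kappa$ systems over $X$. Start with the given point, adjoin one solution of each system over the current set that is solvable in $B$, and repeat $\omega$ times. The union $C$ has size at most $\kappa$, and every system over $C$ that is solvable in $B$ is solvable in $C$. The systems $x_0=c$, $x_1=x_0s$ show that $C$ is a subact.

Take a tossing $(b_i,n_i)_{i\le k}$ in $B\times N$. The $b_i$ solve the system made of their equations in \eqref{eq_toss}, the conditions $x_i=b_i$ for those $b_i\in C$, and the conditions $x_i\in A$ for those $b_i\in A$. A solution in $C$ gives a tossing $(c_i,n_i)_{i\le k}$ in $C\times N$, with the same $n_i$.

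If $b_0,b_k\in C$, the new tossing has the same endpoints, and it lies in $(A\cap C)\times N$ when the old one lay in $A\times N$. This proves \ref{item_pure}. If we know only that $b_k\in C$, we still have $b_0\otimes n_0=b_k\otimes n_k=c_0\otimes n_0$. This proves \ref{item_move}.
\end{proof}

\subsection{The splitting}

\begin{theorem}\label{thm_split}
Let $A\subseteq B$ be relatively flat, and let $C$ be as in Lemma~\ref{lem_small}. Then $A\cap C\subseteq C$ and $A\cup C\subseteq B$ are relatively flat.
\end{theorem}
\begin{proof}
By \ref{item_move}, an element of $C\otimes N$ that comes from $A\otimes N$ also comes from $(A\cap C)\otimes N$. So, for every $N$,
\begin{align*}
T_N(C,A\cap C)&=T_N(B,A)\cap(C\otimes N),\\
T_N(B,A\cup C)&=T_N(B,A)\setminus(C\otimes N).
\end{align*}
Fix $M\subseteq N$. The map $j:B\otimes M\to B\otimes N$ sends $T_M(B,A)$ injectively into $T_N(B,A)$. It therefore suffices to show, for $t=b\otimes m\in T_M(B,A)$, that
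\[
t\in C\otimes M\iff j(t)\in C\otimes N.
\]
The forward implication is clear. If $j(t)\in C\otimes N$, then \ref{item_move} gives $c\in C$ with $j(t)=j(c\otimes m)$. This element lies in $T_N(B,A)$, so $c\otimes m$ cannot come from $A\otimes M$. Thus $t$ and $c\otimes m$ both lie in $T_M(B,A)$, where $j$ is injective, and $t=c\otimes m$.
\end{proof}

Let $J$ be a set of representatives, up to isomorphism, of the relatively flat inclusions in $\K$ whose codomain has size at most $\kappa$.

\begin{corollary}\label{cor_cell}
Every relatively flat inclusion $A\subseteq B$ in $\K$ belongs to $\cell(J)$.
\end{corollary}
\begin{proof}
We build a continuous chain of subacts $A_\alpha$, each relatively flat in $B$, starting from $A_0:=A$. If $A_\alpha\neq B$, apply Lemma~\ref{lem_small} to $A_\alpha\subseteq B$ and a point outside $A_\alpha$ to get $C_\alpha$, and put $A_{\alpha+1}:=A_\alpha\cup C_\alpha$. This is relatively flat in $B$ by Theorem~\ref{thm_split}. At a limit $\gamma$ take the union, which is relatively flat in $B$ because
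\[
T_N(B,A_\gamma)=\bigcap_{\alpha<\gamma}T_N(B,A_\alpha).
\]
The chain increases strictly, so it reaches $B$. Each step $A_\alpha\subseteq A_{\alpha+1}$ is a pushout of $A_\alpha\cap C_\alpha\subseteq C_\alpha$, which by Theorem~\ref{thm_split} is isomorphic to a member of $J$. (If $\K=\Actz$, all these subacts contain the fixed point of $B$, so they lie in $\K$.)
\end{proof}

\section{Proof of Theorem \ref{thm_main}}

Suppose that $S$ is right-reversible, as is automatic for $\K=\Actz$, and that $\FMono$ is closed under composition in $\K$. By Lemma~\ref{lem_rees} and Corollary~\ref{cor_cell},
\[
J\subseteq\FMono\subseteq\cell(J).
\]
So $J$ generates $\FMono$ once we check that $\FMono$ is closed under the three operations.

\begin{itemize}
\item \textbf{Pushouts.} A pushout $A'\to B'$ of $A\subseteq B$ is injective. Its Rees quotient is $\Theta\sqcup B$ if $A=\emptyset\neq A'$, and is $B/A$ otherwise. In both cases it is flat if $B/A$ is.

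\item \textbf{Retracts.} A retract $A'\to B'$ of $A\subseteq B$ is injective, and $B'/A'$ is a retract of $B/A$.

\item \textbf{Transfinite compositions.} Let $(A_\alpha)_{\alpha\le\mu}$ be a continuous chain with steps in $\FMono$. We show by induction that each $A_\alpha/A_0$ is flat. For $\alpha=0$ it is $\emptyset$ or $\Theta$. The successor step is closure under composition. At a limit, $A_\alpha/A_0$ is the directed union of the earlier quotients.
\end{itemize}

Conversely, a cofibrantly generated class is closed under composition by definition. It remains to derive right-reversibility from \eqref{item_cof}. The map $\emptyset\to S$ is in $\FMono$, hence so is its pushout $\Theta\to\Theta\sqcup S$. Then $\Theta\sqcup S$ is flat, and so is its retract $\Theta$. By Lemma~\ref{lem_theta}, $S$ is right-reversible. \qed

\section{Proof of Theorem \ref{thm_FCC}}

A morphism $g:Q\to X$ of $\K$ with $Q$ flat is a \textbf{flat precover} if every morphism to $X$ from a flat object of $\K$ factors through $g$. It is a \textbf{flat cover} if moreover every $h:Q\to Q$ with $gh=g$ is an automorphism. We quote two standard facts about locally presentable categories. They apply to $\K$ because it is a finitary variety; for $\Actz$, add a constant $\theta$ and the identity $xz=\theta$.

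\begin{fact}[Small object argument; {\cite[Theorem 2.1.14 and Lemma 2.1.10]{Hovey}}]\label{fact_SOA}
Let $J'$ be a set of morphisms in a locally presentable category. Every morphism factors as $gf$, where $f\in\cell(J')$ and $g$ has the right lifting property with respect to all members of $\cell(J')$.
\end{fact}

\begin{fact}[{\cite[Theorem 4.4]{BP}; for acts, \cite[Theorem 4.11]{BRcovers}}]\label{fact_cover}
Let $\mathcal{X}$ be a class of objects in a locally presentable category, closed under directed colimits. If every object has an $\mathcal{X}$-precover, then every object has an $\mathcal{X}$-cover.
\end{fact}

We avoid hypothesis \eqref{item_comp} by using only tensor-pure cells. The next lemma shows that there are enough of them.

\begin{lemma}\label{lem_puresplit}
Let $A\subseteq B$ be tensor-pure, and let $C$ be as in Lemma~\ref{lem_small}. Then $A\cap C\subseteq C$ and $A\cup C\subseteq B$ are tensor-pure.
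\end{lemma}
\begin{proof}
By \ref{item_pure}, the composite $A\cap C\subseteq A\subseteq B$ is tensor-pure. It factors through $C$, so $A\cap C\subseteq C$ is tensor-pure.

Every element of $(A\cup C)\otimes N$ comes from $A\otimes N$ or from $C\otimes N$, and each of these injects into $B\otimes N$. So we need only consider an equality $a\otimes n=c'\otimes n'$ in $B\otimes N$ with $a\in A$ and $c'\in C$. By \ref{item_move} there is $c\in A\cap C$ with
\[
a\otimes n=c\otimes n=c'\otimes n'.
\]
By tensor-purity, the first equality holds in $A\otimes N$ and the second in $C\otimes N$. Hence both hold in $(A\cup C)\otimes N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_FCC}]
Let $J'$ be the set of tensor-pure members of $J$. Let $I$ be the initial object of $\K$, namely $\emptyset$ in $\Act$ and $\Theta$ in $\Actz$. In both cases $I$ is flat. We claim that, for $F$ in $\K$,
\begin{equation}\label{eq_claim}
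F\text{ is flat}\iff (I\to F)\in\cell(J').
\end{equation}

Suppose $F$ is flat. The inclusion $I\subseteq F$ is relatively flat by Lemma~\ref{lem_rees}, since $F/I\cong F$. It is tensor-pure, since $I$ is empty or a retract of $F$. Run the construction of Corollary~\ref{cor_cell} on it. Every $A_\alpha$ is tensor-pure in $F$: at successors by Lemma~\ref{lem_puresplit}, and at limits because any two elements of $A_\alpha\otimes N$ come from a common earlier stage. By Lemma~\ref{lem_puresplit} again, the cells $A_\alpha\cap C_\alpha\subseteq C_\alpha$ are tensor-pure. So $I\to F$ lies in $\cell(J')$.

For the converse, a pushout of a tensor-pure inclusion is a tensor-pure inclusion, because tensoring preserves pushouts and injections of sets are stable under pushout. So by Lemma~\ref{lem_glue}, attaching a member of $J'$ to a flat act gives a flat act. Since $I$ is flat and directed unions of flat acts are flat, \eqref{eq_claim} follows.

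Now let $X$ be in $\K$, and use Fact~\ref{fact_SOA} to factor $I\to X$ as $I\to Q\xrightarrow{g}X$. By \eqref{eq_claim}, $Q$ is flat, and $g$ has the right lifting property with respect to $I\to F$ for every flat $F$ in $\K$. This says that $g$ is a flat precover. By Fact~\ref{fact_cover}, every object of $\K$ has a flat cover. Finally, the flat cover in $\Act$ of a nonempty act $X$ is nonempty, because some map $S\to X$ factors through it. It is therefore also a flat cover in the category of nonempty acts.
\end{proof}

\section{Remaining Questions}

Two problems raised in \cite[Section 7]{Cox} are no longer needed for the FCC, but our argument does not settle them.

\begin{question}
Is there a right-reversible monoid for which $\FMono$ is not closed under composition?
\end{question}

For the second, call $A\subseteq B$ \textbf{pure} if finite systems of equations over $A$ that have a solution in $B$ have one in $A$.

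\begin{question}
If $S$ is right-reversible, are the pure monomorphisms with flat Rees quotient cofibrantly generated?
\end{question}

Cox points out that the difficulty lies in the purity of $A\cup C\subseteq B$. Lemma~\ref{lem_puresplit} gives only the weaker property of tensor-purity. Its analogue for purity cannot hold over all monoids, since the pure monomorphisms of acts are not always cofibrantly generated \cite{CFKMR}.

\end{document}
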